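\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}

\title[The conjugacy action of $S_n$]{The conjugacy action of $S_n$, commuting pairs and circular words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sundaram's theorem on restricted row sums of the character table of $S_n$, including strict positivity and the refinements for the ordinary and twisted conjugacy actions on even and odd permutations. The formulas for the characteristics come from exchanging the roles of two commuting permutations. Strict positivity comes from one coefficient of one polytabloid. The latter argument also gives a short proof of Swanson's theorem on the fixed vectors of an $n$-cycle.
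\end{abstract}
\maketitle

\section{Introduction}

This paper gives an elementary proof of the main results of Sundaram \cite{Su1} on modules induced from centralisers in the symmetric group. Solomon \cite{So} showed that the row sums of the character table of a finite group are the multiplicities of the irreducibles in its conjugacy action. Frumkin \cite{F}, and later Scharf \cite{Sch}, proved that for $S_n$, $n\neq 2$, none of these sums is zero. Sundaram's results concern the sums over certain subsets of the columns.

We assume throughout that $n\geq 2$, the case $n=1$ being trivial. Let $Par_n$ be the set of partitions of $n$, let $DO_n$ consist of those with distinct odd parts, and let $\ell(\mu)$ be the number of parts of $\mu$. For $T_n\subseteq Par_n$ put $P_{T_n}=\sum_{\mu\in T_n}p_\mu$. The coefficient of the Schur function $s_\lambda$ in $P_{T_n}$ is the restricted row sum $\sum_{\mu\in T_n}\chi^\lambda(\mu)$. It is an integer, and $P_{T_n}$ is \emph{Schur-positive} if it is nonnegative for all $\lambda$. The four theorems below are those of \cite{Su1}, with the same numbering.

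\begin{thm}\label{main}
Let $k\geq 1$ and let $p$ be an odd prime. Then $P_{T_n}$ is Schur-positive when $T_n$ is the set of $\mu\in Par_n$ subject to any one of the following:
\begin{enumerate}
\item[(0)] no condition;
\item[(1)] all parts are odd;
\item[(2)] $n-\ell(\mu)$ is even;
\item[(3)] $n-\ell(\mu)$ is even and $\mu\notin DO_n$;
\item[(4)] $\mu\notin DO_n$;
\item[(5)] each part is $1$ or $k$;
\item[(6)] each part divides $k$;
\item[(7)] each part lies in $\{1,2,p,2p\}$, and the even parts are distinct;
\item[(8)] each odd part divides $k$, the even parts are distinct, and each even part $m$ satisfies $(m/2)\mid k$ and $m\nmid k$.
\end{enumerate}
Every $s_\lambda$, $\lambda\vdash n$, has a positive coefficient in cases (1)--(3), and in case (0) if $n\neq 2$. In case (4) the coefficient is zero only for $\lambda=(1^n)$.
\end{thm}

Let $Z(x)$ be the centraliser of $x\in S_n$. An element $g\in Z(x)$ permutes the cycles of $x$, fixed points included; let $\eta_x(g)$ be the sign of this permutation. The \emph{ordinary} and \emph{twisted} conjugacy representations are
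\[
\psi=\sum_x 1\uparrow_{Z(x)}^{S_n},\qquad
\varepsilon=\sum_x \eta_x\uparrow_{Z(x)}^{S_n},
\]
where $x$ runs over representatives of the conjugacy classes. Keeping only the even $x$ defines $\psi^+$ and $\varepsilon^+$, and keeping only the odd $x$ defines $\psi^-$ and $\varepsilon^-$.

\begin{thm}\label{twisted}
The Frobenius characteristic of $\varepsilon$ is the sum of the $p_\mu$ over the partitions of $n$ into odd parts. This representation has dimension $n!$, is self-conjugate, and has every irreducible as a constituent.
\end{thm}

\begin{thm}\label{parity}
Every irreducible occurs in $\psi^+$ for $n\geq 4$, and in $\varepsilon^+$ for $n\geq 5$. The constituents of $\psi^-$, and those of $\varepsilon^-$, are exactly the irreducibles other than the sign.
\end{thm}

\begin{thm}\label{alt}
The $S_n$-module induced from the conjugacy action of $A_n$ on itself has dimension $n!$, is self-conjugate, and contains $\psi^+$. If $n\neq 3$ it contains every irreducible.
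\end{thm}

In \cite{Su1} the characteristics are obtained from plethystic generating functions and Ramanujan sums. Strict positivity is proved there by inductions that use Bertrand's postulate, Nagura's theorem on primes, and computer tables for $n\leq 12$. A shorter route is to quote Swanson's determination \cite{Sw} of the irreducibles in which an $n$-cycle fixes a nonzero vector, which settled the conjecture in \cite[Remark 4.8]{Su1}. (See also \cite{Su2}, where the statement about $\psi^+$ is strengthened.) This moves the difficulty into Swanson's theorem. His proof uses the Fomin--Lulov character bound, estimates of dimensions and a computer check. Yang and Staroletov \cite{YS} also use character estimates, while Velmurugan \cite{V} uses wreath products and the Littlewood--Richardson rule.

We prove the required part of Swanson's theorem directly. The main step is Proposition \ref{word}, which writes down an eigenvector for almost every shape at once. The paper uses no plethysm, character estimates, results on primes, induction on $n$ or machine computation. We assume only basic character theory, the Frobenius characteristic and Pieri's rule \cite{M}, and the facts about Specht modules recalled in Section 3.

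Some of the ingredients are not new. Lemma \ref{swap} is Solomon's computation with a linear character inserted. A close relative of the sign in Lemma \ref{sym} appears in work on discrete torsion \cite{D}, \cite{B}. The modules of Section 5 are Sundaram's, and for case (5) we reproduce her brief argument. Detecting a constituent by a Young symmetriser or polytabloid is a classical method, applied to conjugacy classes in \cite{LMR}. To our recollection Klyachko \cite{K} treats the faithful characters of the $n$-cycle by a method of this kind, but we have not been able to compare his argument, or those of \cite{F} and \cite{Sch}, with ours. Our contribution is the choice of word in Section 3, and the use of the exchange identity \eqref{exchange} in place of plethysm.

Section 2 computes the characteristics of the conjugacy actions, and Section 3 treats the $n$-cycle. Section 4 proves Theorems \ref{twisted} and \ref{parity} and cases (0)--(4) of Theorem \ref{main}. Cases (5)--(8) are in Section 5, and Theorem \ref{alt} is in Section 6.

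\section{The framework of commuting pairs}

Our notation for symmetric functions is that of \cite{M}. Thus $\ch\chi=\sum_\mu z_\mu^{-1}\chi(\mu)p_\mu$, where $z_\mu=|Z(g)|$ for $g$ of cycle type $\mu$. Tensoring with the sign corresponds to the involution $\omega$, and $\omega p_\mu=(-1)^{n-\ell(\mu)}p_\mu$.

A \emph{family} $\alpha$ assigns to each $x\in S_n$ a linear character $\alpha_x$ of $Z(x)$, so that $\alpha_{hxh^{-1}}(hgh^{-1})=\alpha_x(g)$ for all $h\in S_n$. Let $I(\alpha)$ be the character $\sum_x\alpha_x\uparrow_{Z(x)}^{S_n}$, summed over class representatives. By the formula for induced characters, the summand for $x$ takes at $g$ the value $\sum_y\alpha_y(g)$, where $y$ runs over the conjugates of $x$ that commute with $g$. Hence
\[
I(\alpha)(g)=\sum_{x\in Z(g)}\alpha_x(g).
\]

\begin{lem}\label{swap}
Suppose that for every $g\in S_n$,
\begin{equation}\label{exchange}
\sum_{x\in Z(g)}\alpha_x(g)=\sum_{x\in Z(g)}\alpha_g(x).
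\end{equation}
Let $T_n$ be the set of cycle types of those $g$ for which $\alpha_g$ is trivial. Then $P_{T_n}=\ch I(\alpha)$, so $P_{T_n}$ is Schur-positive.
\end{lem}

\begin{proof}
The right side of \eqref{exchange} is $|Z(g)|$ if $\alpha_g$ is trivial, and $0$ otherwise.
\end{proof}

Define the family $\delta$ by $\delta_x(g)=\sgn(g)\,\eta_x(g)$.

\begin{lem}\label{sym}
If $x$ and $g$ commute, then $\delta_x(g)=\delta_g(x)$.
\end{lem}

\begin{proof}
Let $\cyc(x)$ be the number of cycles of $x$, and let $N$ be the number of orbits of $\langle x,g\rangle$. Then $g$ has $N$ orbits on the set of cycles of $x$, so $\eta_x(g)=(-1)^{\cyc(x)-N}$. Thus $\delta_x(g)=(-1)^{n+\cyc(g)+\cyc(x)+N}$, which is symmetric in $x$ and $g$.
\end{proof}

The group $Z(g)$ is generated by the individual cycles $\gamma$ of $g$, together with the involutions $\tau\in Z(g)$ that exchange two cycles of equal length and fix all other points. If the cycles concerned have length $m$, then
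\begin{equation}\label{values}
\sgn(\gamma)=\delta_g(\gamma)=\delta_g(\tau)=(-1)^{m-1},\qquad \sgn(\tau)=(-1)^m.
\end{equation}

\begin{prop}\label{chars}
We have
\[
\ch\psi=\sum_{\mu\in Par_n}p_\mu,\qquad
\ch\varepsilon=\sum_{\substack{\mu\in Par_n\\ \text{all parts odd}}}p_\mu,\qquad
\ch\psi^+-\ch\psi^-=\sum_{\mu\in DO_n}p_\mu.
\]
\end{prop}

\begin{proof}
The first formula is Lemma \ref{swap} for the trivial family. By Lemma \ref{sym} we may also apply Lemma \ref{swap} to $\delta$, and by \eqref{values} the character $\delta_g$ is trivial exactly when all cycles of $g$ have odd length. So $\omega\ch\varepsilon=\ch I(\delta)$ is the second sum, which is fixed by $\omega$.

Finally, $\psi^+-\psi^-$ takes at $g$ the value $\sum_{x\in Z(g)}\sgn(x)$. This is $|Z(g)|$ if $Z(g)\subseteq A_n$, and $0$ otherwise. By \eqref{values}, the inclusion holds exactly when the type of $g$ lies in $DO_n$.
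\end{proof}

\section{A specific choice of tableau}

Let $\sigma=(1\,2\,\cdots\,n)$ and $f_n=\ch\bigl(1\uparrow_{\langle\sigma\rangle}^{S_n}\bigr)$. By Frobenius reciprocity, $s_\lambda$ occurs in $f_n$ if and only if $\sigma$ has the eigenvalue $1$ on the Specht module $S^\lambda$.

We recall the construction of $S^\lambda$ \cite[\S4]{J}, writing tabloids as words. Let $\lambda$ have $\ell$ rows. The group $S_n$ acts, by permuting positions, on the words in which each letter $i\in\{1,\dots,\ell\}$ appears $\lambda_i$ times. A tableau $t$ is any filling of $\lambda$ by $1,\dots,n$, each used once. Its word $w_t$ has as $j$th letter the number of the row containing $j$. The module $S^\lambda$ is spanned by the polytabloids
\[
v_t=\sum_\rho\sgn(\rho)\,\rho w_t,
\]
where $\rho$ runs over the permutations preserving each column of $t$. It follows from the definition that $gv_t=v_{gt}$, that $w_t$ has coefficient $1$ in $v_t$, and that \emph{every word occurring in $v_t$ has distinct letters in the positions forming a column of $t$.} We also use the standard isomorphisms \cite[\S4.1]{FH}
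\[
S^{\lambda'}\cong S^\lambda\otimes\sgn,\qquad S^{(n-r,1^r)}\cong{\textstyle\bigwedge^r}S^{(n-1,1)},
\]
where $\lambda'$ is the conjugate partition.

\begin{prop}\label{word}
Suppose $\lambda$ has three different rows $a,b,c$ with $\lambda_a\geq 2$, $\lambda_b\geq 2$ and $\lambda_c\neq 2$. Then every $n$th root of unity is an eigenvalue of $\sigma$ on $S^\lambda$.
\end{prop}

\begin{proof}
Form a word
\[
w=\underbrace{a\,\cdots\,b}_{w'}\ \underbrace{b\,\cdots\,a}_{w''}
\]
in which $w'$ uses each of the $\ell$ letters once, and $w''$ uses the remaining $\lambda_i-1$ copies of each letter $i$, with equal letters placed together. For example, if $\lambda=(3,3,3)$ and $(a,b,c)=(1,2,3)$, then $w=132\;223311$.

Write $w$ around a circle, and call an arc of $\ell$ consecutive positions \emph{complete} if it carries each letter exactly once. A complete arc cannot cross the junction $bb$ or the junction $aa$, so it lies within $w'$ or within $w''$. An arc within $w''$ that contains both $b$ and $a$ contains $c$ exactly $\lambda_c-1\neq 1$ times. Therefore $w'$ is the only complete arc.

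Choose $t$ with $w_t=w$ and with the numbers $1,\dots,\ell$ in its first column. This is possible because $w'$ uses each letter once. In every word occurring in $v_t$ the arc $1,\dots,\ell$ is complete, so none of the rotations $\sigma^{-j}w$, $0<j<n$, occurs in $v_t$. If $\zeta^n=1$, it follows that $w$ has coefficient $1$ in
\[
\sum_{j=0}^{n-1}\zeta^{-j}\sigma^jv_t .
\]
This vector is therefore nonzero, and $\sigma$ multiplies it by $\zeta$.
\end{proof}

\begin{thm}[Swanson \cite{Sw}]\label{cycle}
The Schur function $s_\lambda$ occurs in $f_n$ unless $\lambda=(n-1,1)$, or $\lambda=(2,1^{n-2})$ with $n$ odd, or $\lambda=(1^n)$ with $n$ even.
\end{thm}

\begin{proof}
{\bf Case 1:} $\lambda$ is not a hook, and is not of the form $(m,m)$ or $(2^m)$. We show that all $n$th roots of unity are eigenvalues. Passing to $\lambda'$ multiplies the eigenvalues by $\sgn(\sigma)$, itself an $n$th root of unity, so we may assume $\ell\geq 3$. If $\lambda_\ell=1$, apply Proposition \ref{word} with $(a,b,c)=(1,2,\ell)$. Otherwise $\lambda_1\geq 3$, and we take $(a,b,c)=(2,3,1)$.

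{\bf Case 2:} $\lambda=(m,m)$ or $(2^m)$, with $m\geq 2$. Let $t$ have rows $1,3,\dots,n-1$ and $2,4,\dots,n$. Since $\sigma^2$ only reorders the columns, $\sigma^2v_t=v_t$. A word beginning $1221$ occurs in $v_t$, but not in $\sigma v_t$, because $\{2,3\}$ is a column of $\sigma t$. So $v_t\pm\sigma v_t$ are nonzero, and both $1$ and $-1$ are eigenvalues on $S^{(m,m)}$. Tensoring with the sign gives the same conclusion for $S^{(2^m)}$.

{\bf Case 3:} $\lambda=(n-r,1^r)$. The eigenvalues on $S^{(n-1,1)}$ are $e^{2\pi ij/n}$, $1\leq j\leq n-1$, so we need an $r$-subset of $\{1,\dots,n-1\}$ with sum divisible by $n$. The sums of the $r$-subsets fill an interval of $r(n-1-r)+1$ integers, and this number is at least $n$ when $2\leq r\leq n-3$. For $r=0$ take the empty set. For $r=n-2$ with $n$ even omit only $n/2$, and for $r=n-1$ with $n$ odd take the whole set.
\end{proof}

Note that each of the exceptions is a hook $(n-r,1^r)$ with $r$ odd.

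\section{Conjugation on even and odd permutations}

Three conjugacy classes account for almost all of Theorem \ref{parity}. For $n\geq 4$ their centralisers and their contributions to the characteristics are as follows, $C_m$ being the group generated by an $m$-cycle.
\[
\begin{array}{l|ccc}
\text{cycle type} & (n) & (n-1,1) & (n-2,1,1)\\ \hline
\text{centraliser} & C_n & C_{n-1} & C_{n-2}\times S_2\\
\text{summand of }\ch\psi & f_n & f_{n-1}h_1 & f_{n-2}h_2\\
\text{summand of }\ch\varepsilon & f_n & f_{n-1}h_1 & f_{n-2}e_2
\end{array}
\]
The first and third classes have one parity, and the second has the other.

\begin{lem}\label{three}
Let $n\geq 4$ and $\lambda\neq(1^n)$. Then $s_\lambda$ occurs
\begin{enumerate}
\item in $f_n+f_{n-2}\,q$, for both $q=h_2$ and $q=e_2$;
\item in $f_{n-1}h_1$, provided $\lambda\neq(2,2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Theorem \ref{cycle} and Pieri's rule. In (1), only $(n-1,1)$ and, for odd $n$, $(2,1^{n-2})$ can be missing from $f_n$. The first occurs in $h_{n-2}\,q$ and the second in $e_{n-2}\,q$. Now $f_{n-2}$ contains $h_{n-2}$, and it contains $e_{n-2}$ when $n$ is odd.

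For (2) we must remove a box from $\lambda$ to obtain a shape occurring in $f_{n-1}$. If $\lambda$ is not a hook, it properly contains $(2,2)$, so we can remove a box and still have a non-hook. The case $\lambda=(n)$ is clear. From $(n-r,1^r)$ with $1\leq r\leq n-2$ we can obtain a hook with leg length $r-1$ or one with leg length $r$, and one of these numbers is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity}]
Consider first the sign representation. If $x$ is odd, then $\sgn(x)=-1$ while $\eta_x(x)=1$. So the restriction of the sign to $Z(x)$ is neither $1$ nor $\eta_x$, and the sign occurs in neither $\psi^-$ nor $\varepsilon^-$. For $n\geq 3$, one of the classes $(n)$ and $(n-1,1)$ has a centraliser of odd order. That class is even, and it contributes the sign to both $\psi^+$ and $\varepsilon^+$.

Now let $\lambda\neq(1^n)$. For $n\geq 4$, Lemma \ref{three} places $S^\lambda$ in all four representations, except that $S^{(2,2)}$ is placed only in $\psi^-$ and $\varepsilon^-$. It also lies in $\psi^+$, because the action of $S_4$ on its three double transpositions has characteristic $s_{(4)}+s_{(2,2)}$. For $n=2$ and $n=3$ there is a single odd class, and $\ch\psi^-=\ch\varepsilon^-$ equals $s_{(2)}$ and $h_2h_1=s_{(3)}+s_{(2,1)}$ respectively.
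\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (0)--(4) and Theorem \ref{twisted}]
Write $P^{(i)}$ for the sum in case $(i)$. Proposition \ref{chars} gives
\[
P^{(0)}=\ch\psi^++\ch\psi^-,\qquad
P^{(1)}=\ch\varepsilon^++\ch\varepsilon^-,\qquad
P^{(4)}=2\ch\psi^-.
\]
Since $P^{(3)}=\frac12(P^{(4)}+\omega P^{(4)})$ and $P^{(2)}=P^{(3)}+P_{DO_n}$, it also gives
\[
P^{(3)}=\ch\psi^-+\omega\ch\psi^-,\qquad
P^{(2)}=\ch\psi^++\omega\ch\psi^-.
\]
All five sums are thus Schur-positive. By Theorem \ref{parity}, $\ch\psi^-$ and $\ch\varepsilon^-$ lack only $s_{(1^n)}$, and $\omega\ch\psi^-$ lacks only $s_{(n)}$. This settles (4). It settles (2) and (3) too, since the permutation representations $\psi^\pm$ contain the trivial representation. For (0), we saw above that $\psi^+$ contains the sign when $n\geq 3$. For (1), the identity class contributes the sign to $\varepsilon^+$.

Finally, $\ch\varepsilon=P^{(1)}$ is fixed by $\omega$, and the coefficient of $p_1^n$ in it is $1$. So $\varepsilon$ is self-conjugate of dimension $n!$.
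\end{proof}

\section{The Foulkes characters}

Given $x\in S_n$, choose a point $b_K$ in each cycle $K$ of $x$. For $g\in Z(x)$ write $g(b_K)=x^{j_K}(b_{gK})$, and put
\[
\theta_x(g)=\prod_K e^{2\pi i j_K/|K|}.
\]
This is the usual linear character of $Z(x)$ that multiplies together the cyclic coordinates in each wreath product factor. It does not depend on the points $b_K$, so $\theta$ is a family. On the generators in \eqref{values} we have
\begin{equation}\label{theta}
\theta_g(\gamma)=e^{2\pi i/m},\qquad \theta_g(\tau)=1.
\end{equation}
When $x$ is an $n$-cycle, the powers of $\theta_x$ induce the Foulkes characters of \cite[Section 5]{Su1}.

\begin{lem}\label{foulkes}
The families $\theta^k$ and $\delta\theta^k$ satisfy \eqref{exchange}.
\end{lem}

\begin{proof}
Fix $g$. For $x\in Z(g)$, let $[x]$ be the set of permutations whose restriction to each orbit $O$ of $\langle x,g\rangle$ is a generator of $\langle x|_O\rangle$. Every $y\in[x]$ commutes with $g$ and has the same orbits as $x$. Hence the sets $[x]$ partition $Z(g)$, and $\delta_y(g)=\delta_g(y)$ is constant on each of them. It suffices to prove that
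\[
\sum_{y\in[x]}\theta_y(g)^k=\sum_{y\in[x]}\theta_g(y)^k .
\]
Both sides factor over the orbits $O$. We may therefore assume that the abelian group $\langle x,g\rangle$ is transitive, and hence regular.

Now $g$ permutes the cycles of $x$ cyclically; say there are $r$ of them, of length $m$. Then $g^r=x^j$ with $j=\sum_Kj_K$, and this element generates $\langle x\rangle\cap\langle g\rangle$. So $\theta_x(g)=e^{2\pi ij/m}$ has order $d=|\langle x\rangle\cap\langle g\rangle|$. By symmetry $\theta_g(x)$ has order $d$ as well.

The elements of $[x]$ are $y=x^u$ with $u\in(\mathbb Z/m)^\times$. If $\bar u$ is the inverse of $u$, then $g^r=y^{j\bar u}$, so
\[
\theta_y(g)=\theta_x(g)^{\bar u},\qquad \theta_g(y)=\theta_g(x)^u .
\]
The reduction $(\mathbb Z/m)^\times\to(\mathbb Z/d)^\times$ is onto. Hence, as $u$ varies, each of these two expressions runs uniformly over the primitive $d$th roots of unity.
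\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (5)--(8)]
Apply Lemma \ref{swap} to the families of Lemma \ref{foulkes}. By \eqref{theta}, $\theta_g^k$ is trivial exactly when every cycle length of $g$ divides $k$. This proves (6).

By \eqref{values} and \eqref{theta}, $\delta_g\theta_g^k$ is trivial exactly when no even cycle length is repeated and $e^{2\pi ik/m}=(-1)^{m-1}$ for every cycle length $m$. For odd $m$ this equation says that $m\mid k$. For even $m$ it says that $(m/2)\mid k$ and $m\nmid k$. This proves (8), and (7) is the case $k=p$.

For (5) we follow \cite[Theorem 4.23]{Su1}. If $k=1$ the sum is $p_1^n$. Otherwise write $n=mk+r$ with $0\leq r<k$, and put $A=\frac12(p_1^k+p_k)$ and $B=\frac12(p_1^k-p_k)$. Both have nonnegative Schur coefficients, since $|\chi(g)|\leq\chi(1)$ for every character $\chi$. Hence so does
\[
P_{T_n}=p_1^r\,\frac{(A+B)^{m+1}-(A-B)^{m+1}}{2B}
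=p_1^r\sum_{0\leq j\leq m/2}\binom{m+1}{2j+1}A^{m-2j}B^{2j}.\qedhere
\]
\end{proof}

\section{The alternating group}

\begin{proof}[Proof of Theorem \ref{alt}]
The conjugacy action of $A_n$ on itself is the restriction of $\psi^+$ to $A_n$. Inducing it to $S_n$ therefore gives
\[
\psi^+\otimes\bigl(1\uparrow_{A_n}^{S_n}\bigr)=\psi^+\oplus(\psi^+\otimes\sgn),
\]
which is self-conjugate of dimension $n!$ and contains $\psi^+$. For $n\geq 4$ it contains every irreducible by Theorem \ref{parity}. For $n=2$ it is the sum of the trivial and sign representations.
\end{proof}

\end{document}
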